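\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Wigner's theorem for the resolvent of random tensors\\ with finite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Wigner's theorem for Gurau's resolvent trace of a random symmetric tensor of order $p\ge3$. Known universality results concern the coefficients of its expansion at infinity, which is a divergent series. We show that, as soon as the entries have a finite variance, the function itself converges to the Stieltjes transform of the Wigner--Gurau law, in $L^1_{\rm loc}(\C\setminus\R)$ and in probability. With a moment of order $2p/(p-1)$, the convergence is locally uniform and we compute the $1/N$ correction.

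We also find the exact range of validity of the convergence of the coefficients. For i.i.d.\ entries, they all converge to the Fuss--Catalan moments if and only if the entries have finite moments of every order less than $2p/(p-1)$.
\end{abstract}

\tableofcontents

\section{Introduction}

Gurau \cite{Gur} attached to every real symmetric tensor a function on $\C\setminus\R$, the resolvent trace, which for a matrix is the Stieltjes transform of the spectral measure. For Gaussian tensors he computed its large dimensional limit, the Stieltjes transform of a law whose even moments are the Fuss--Catalan numbers. His computation identifies quenched and annealed averages, on the basis of the replica trick or of a termwise Feynman expansion.

The rigorous theory has since dealt with the coefficients of the expansion at infinity, called the moments of the tensor. Bonnin \cite{Bon} proved that their limit is universal for independent entries with bounded moments. He also obtained convergence in probability for symmetric i.i.d.\ entries with $p$ finite moments. Bonnin and Bordenave \cite{BB} treated joint trace invariants, and Bonnin and Imbert \cite{BI} treated heavy-Wigner tensors, whose limits involve further parameters.

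For matrices, convergence of the moments implies convergence of the resolvent trace. For tensors this step is missing: the expansion has zero radius of convergence in general, and Jerdee, Kunisky and Moore \cite{JKM} showed that its coefficients need not be the moments of a probability measure. To our knowledge, the convergence of the resolvent trace itself has not been proved, even for Gaussian tensors. We prove it here, and we also determine the optimal hypothesis in Bonnin's theorem.

\subsection{Model and main results}

\paragraph{Wigner tensors.}
Fix $p\ge3$. The entries of a real symmetric tensor $\T$ of order $p$ and dimension $N$ are indexed by the multisets $I$ of $p$ elements of $[N]=\{1,\dots,N\}$. For a multiset or a tuple $I$, we write $I!$ for the product of the factorials of the multiplicities, and $\phi_I=\prod_{j\in I}\phi_j$. We assume that the $\T_I$ are independent and that, for a fixed $\kappa\in[0,1]$,
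\begin{equation}\label{eq:var}
\E\T_I=0,\qquad \E\T_I^2=\frac{(I!)^\kappa}{(p-1)!}.
\end{equation}
The choice $\kappa=1$ is the orthogonally invariant variance of \cite{Gur,Bon}, and $\kappa=0$ covers i.i.d.\ entries. We set $\W_N=N^{-(p-1)/2}\T$. We say that $(\mathrm{UI}_r)$ holds if the variables $|\T_I|^r$ are uniformly integrable as $I$ and $N$ vary. For i.i.d.\ entries with the law of a fixed variable $X$, this means $\E|X|^r<\infty$.

\paragraph{Resolvent trace.}
Let $H(\phi)=\frac1p\W_N\cdot\phi^p=\frac1p\sum_{i\in[N]^p}(\W_N)_i\phi_i$. In any dimension $n$, write $[d\phi]=(2\pi)^{-n/2}d\phi$. For $z\in i\R\setminus\{0\}$, the partition function and the resolvent trace are
\[
\Xi_N(z)=\int_{\R^N}e^{-|\phi|^2/2+H(\phi)/z}[d\phi],\qquad
\cR_N(z)=\frac1z-\frac pN\,\frac{\Xi_N'(z)}{\Xi_N(z)} .
\]
The function $\Xi_N$ extends analytically to $\C\setminus\R$, see \eqref{eq:F} below. Thus $\cR_N$ is meromorphic there, and its poles are the zeros of $\Xi_N$. Its formal expansion is $\sum_n z^{-n-1}I_n(\W_N)/N$, where $I_n$ is the sum of the trace invariants of the rooted connected $p$-regular maps with $n$ vertices \cite{Gur,Bon}.

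\paragraph{Limit law.}
The Wigner--Gurau law $\mu_\infty$ is the symmetric, compactly supported probability measure with moments $M_{2k}=\frac1{pk+1}\binom{pk+1}{k}$ and $M_{2k+1}=0$. Let $\cR_\infty(z)=\int(z-y)^{-1}d\mu_\infty(y)$ and $g(z)=z\cR_\infty(z)$. Then $g=1+z^{-2}g^p$, see \cite{Gur,Bon}. With principal branches, put
\[
L(z)=\frac12\log g(z)+\frac{p-1}{2p}\big(1-g(z)\big).
\]

\begin{theorem}[Wigner's theorem for tensors]\label{thm:1}
Assume \eqref{eq:var} and $(\mathrm{UI}_2)$. For every compact set $\cC\subset\C\setminus\R$ and every $1\le q<2$, we have in probability
\[
\Big\|\frac1N\log|\Xi_N|-\Re L\Big\|_{L^1(\cC)}\to0,\qquad
\|\cR_N-\cR_\infty\|_{L^q(\cC)}\to0,
\]
and the number of poles of $\cR_N$ in $\cC$ is $o(N)$.
\end{theorem}

For matrices, this mode of convergence is equivalent to the weak convergence of the spectral measure. The second moment cannot be dispensed with in the first limit.

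\begin{proposition}[Infinite variance]\label{prop:inf}
If the entries are i.i.d.\ with a fixed law of infinite variance, then $\frac1N\log\E|\Xi_N(z)|^2\to-\infty$, locally uniformly on $\C\setminus\R$.
\end{proposition}

A slightly higher moment removes the poles. Put $r_p=2p/(p-1)$, so that $2<r_p\le3$.

\begin{theorem}[Uniform convergence]\label{thm:2}
Assume \eqref{eq:var} and $(\mathrm{UI}_{r_p})$, and let $\lambda(z)=\frac34(p-1)(1-2^{\kappa-1})(1-g(z))$. Locally uniformly on $\C\setminus\R$, in probability,
\[
\Xi_N(z)=(1+o(1))\,\frac{e^{NL(z)+\lambda(z)}}{\sqrt{p-(p-1)g(z)}} .
\]
In particular, with probability tending to one $\cR_N$ has no pole in a given compact set, and
\[
N\big(\cR_N-\cR_\infty\big)\longrightarrow p\,\frac{d}{dz}\Big(\frac12\log\big(p-(p-1)g\big)-\lambda\Big)
\]
locally uniformly, in probability.
\end{theorem}

Our last result concerns the moments.

\begin{theorem}[Moments]\label{thm:3}
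Let the entries be i.i.d.\ with the law of a centered variable $X$ of variance $1/(p-1)!$. Let $n\ge4$ be even and $r_{p,n}=\frac{2pn}{(p-1)n+2}$. The following are equivalent:
\begin{itemize}
\item[(a)] $I_n(\W_N)/N\to M_n$ in probability;
\item[(b)] $I_k(\W_N)/N\to M_k$ in probability for all $k\le n$;
\item[(c)] $x^{r_{p,n}}\,\PP(|X|>x)\to0$ as $x\to\infty$.
\end{itemize}
\end{theorem}

Since $r_{p,n}$ increases to $r_p$, we obtain the following.

\begin{corollary}
In this setting, $I_n(\W_N)/N\to M_n$ in probability for all $n$ if and only if $\E|X|^r<\infty$ for all $r<2p/(p-1)$.
\end{corollary}

This replaces the symmetry and the $p$ moments required in \cite{Bon} by a necessary and sufficient condition. It also shows that Theorem \ref{thm:1} applies to tensors whose moments fail to converge to those of $\mu_\infty$.

\paragraph{Method and related ideas.}
The integral $\Xi_N$ is oscillatory, and typically exponentially smaller than the integral of the modulus. For Gaussian entries we capture the cancellation by moving the radial variable to a suitable contour. We show that the resulting $L^2$ bound survives when some coordinates of $\phi$ are frozen. A Mayer-type expansion then transfers it to general entries, without any analyticity of their characteristic function. In Theorem \ref{thm:1} the matching lower bound comes from the Hopf boundary lemma at $z=\infty$.

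Second moments and Jensen's formula were used by Bencs, Huang, Lee, Liu and Regts \cite{BHLLR} to obtain a zero-free disk for Gaussian spin glasses on the sphere and on the cube. Our use of subharmonicity is in the same spirit. The separate treatment of the large coordinates of $\phi$ is inspired by the work of Sawhney and Sellke \cite{SS} on spherical spin glasses at real temperature, where universality requires $2p$ moments. The proof of Theorem \ref{thm:3} uses the hypergraph expansion of \cite{Bon,BI}.

\subsection{Going further}
\begin{enumerate}
\item Under $(\mathrm{UI}_2)$ alone, we do not prove convergence at a prescribed point $z$. We do not know whether poles can remain in a compact set when $(\mathrm{UI}_{r_p})$ fails.
\item The limit of the moments does not depend on the variances of the entries with repeated indices. Our proofs of Theorems \ref{thm:1} and \ref{thm:2} use the form \eqref{eq:var} of these variances, and we leave arbitrary ones open.
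\end{enumerate}

\subsection{Organization of the paper}
Section \ref{sec:gauss} contains the Gaussian estimates. Section \ref{sec:res} proves the results on the resolvent trace. Section \ref{sec:mom}, which is independent of the others, proves Theorem \ref{thm:3}.

\section{Oscillatory integrals of Gaussian polynomials}\label{sec:gauss}

\subsection{A change of variable}

Since $\Xi_N(\bar z)=\overline{\Xi_N(z)}$, we work in the upper half-plane. The map $s=(z/i)^{2/p}$ sends it onto the sector $|\arg s|<\pi/p$. Rescaling $\phi$ gives
\begin{equation}\label{eq:F}
\Xi_N(z)=s^{N/2}F(s),\qquad F(s)=\int_{\R^N}e^{-s|\phi|^2/2-iH(\phi)}[d\phi]
\end{equation}
for $s>0$, and this formula provides the analytic continuation. Changing $\T$ into $-\T$ turns $F(\bar s)$ into $\overline{F(s)}$. So it is enough to estimate $F(s)$ when $\alpha:=\arg s\in[0,\pi/p)$. Put
\[
\sigma=\Re s,\qquad \sigma_1=|s|\max\{0,-\cos(p-1)\alpha\},\qquad \sigma_2=(\sigma+\sigma_1)/2 .
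\]
As $(p-1)\alpha<\pi-\alpha$, we have $\sigma_1<\sigma_2<\sigma$. Positive constants $C,c$ may change from line to line. They do not depend on $N$ and are locally uniform in $s$. We write $\|\cdot\|$ for the $L^2$ norm of a random variable.

Let $x_*=g(z)/s$. Since $z^2=-s^p$, we have $sx_*+x_*^p=1$. So $x_*$ is a critical point of $f(x)=1+\log x-sx-x^p/p$. We set
\[
U=\Re f(x_*),\qquad F_0=e^{Nf(x_*)/2}\big(1+(p-1)x_*^p\big)^{-1/2}.
\]
Substituting $sx_*=g$ and $x_*^p=1-g$, and differentiating at the critical point, we get
\begin{equation}\label{eq:L}
2L=\log s+f(x_*),\qquad \cR_\infty=\frac1z-pL'.
\end{equation}
If $\alpha=0$ then $x_*>0$. If $\alpha>0$ then $-\alpha<\arg x_*<0$. Indeed, $g=\int s^p(s^p+y^2)^{-1}d\mu_\infty(y)$ has positive imaginary part and tends to $1$ as $|s|\to\infty$. Moreover $\arg g$ never equals $\alpha$, since $x_*$ would then be real while $sx_*=1-x_*^p$ is not. By continuity along the ray, $0<\arg g<\alpha$.

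\subsection{The contour}

We consider polynomials $\xi(x)=\sum_{k=1}^p\gamma_kx^k$ with $\gamma_k\ge0$ and $\gamma_p=1/p$. For $A\ge0$, let $\X_A$ be the set of those for which
\begin{equation}\label{eq:class}
(p-k)\gamma_k\le A(k+1)\gamma_{k+1},\qquad 1\le k<p .
\end{equation}
Then $\gamma_1\le A^{p-1}$, and $\X_0$ contains only $\xi_0(x)=x^p/p$. Condition \eqref{eq:class} says that $(A+x)\xi'(x)-p\xi(x)$ has nonnegative coefficients. Hence, for $a\ge0$,
\begin{equation}\label{eq:shift}
\xi\in\X_A\quad\Longrightarrow\quad \xi(a+\cdot)-\xi(a)\in\X_{A+a}.
\end{equation}
For $\rho>0$ define
\[
m_\xi(\rho)=\max_{0\le\theta\le\alpha}\Re\big(sx+\xi(x)\big),\qquad x=\rho e^{-i\theta},\qquad m_0=m_{\xi_0}.
\]

\begin{lemma}[The valley]\label{lem:valley}
\begin{itemize}
\item[(i)] The maximum is attained at a unique angle $\theta_\xi(\rho)$, and the maximized function increases on $[0,\theta_\xi(\rho)]$. This angle is smooth in $(\rho,s,\gamma)$ and nonincreasing in $\rho$. We call the curve $\rho\mapsto\rho e^{-i\theta_\xi(\rho)}$ the \emph{valley} of $\xi$.
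\item[(ii)] The point $x_*$ lies on the valley of $\xi_0$, and $\rho_*:=|x_*|\le1$. The function $1+\log\rho-m_0(\rho)$ has $\rho_*$ as its only critical point. It is a nondegenerate maximum, with value $U$.
\item[(iii)] Let $\xi\in\X_A$, $0\le Q<\rho$, $\tilde\rho=\sqrt{\rho^2-Q^2}$ and $\Phi=m_\xi(\rho)-\xi(Q)$. Then $\Phi\ge\sigma\rho$, and
\begin{align}
\Phi&\ge m_0(\tilde\rho)-\sigma_1A+\tfrac1p(\rho^p-\tilde\rho^p-Q^p)-\gamma_1Q,\label{eq:Phi1}\\
\Phi&\ge m_0(\tilde\rho)-\sigma_1A.\label{eq:Phi2}
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
If $\alpha=0$, the valley is the positive axis, (ii) is immediate, and (iii) follows by continuity from the case $\alpha>0$. So let $\alpha>0$.

(i) The derivative in $\theta$ vanishes when
\begin{equation}\label{eq:crit}
|s|\sin(\alpha-\theta)=\sum_kk\gamma_k\rho^{k-1}\sin k\theta .
\end{equation}
For $1\le k\le p$, the ratio $\sin k\theta/\sin(\alpha-\theta)$ increases from $0$ to $\infty$ on $[0,\alpha)$. Indeed, $y\cot y$ decreases on $(0,\pi)$, so with $\theta'=\pi/p-\theta$ the logarithmic derivative of the ratio is
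\[
k\cot k\theta+\cot(\alpha-\theta)>p\cot p\theta+\cot\theta'=\cot\theta'-p\cot p\theta'>0 .
\]
Thus \eqref{eq:crit} has one root in $(0,\alpha)$, which is simple and decreases with $\rho$. The implicit function theorem gives smoothness, and it applies at $\alpha=0$ as well.

By \eqref{eq:crit}, the number $sx+x\xi'(x)$ is real on the valley, where it equals $\rho m_\xi'(\rho)$. Multiplying it by $e^{-i(\alpha-\theta)}$ and taking imaginary parts, we find
\begin{equation}\label{eq:mprime}
m_\xi'(\rho)=\sum_kk\gamma_k\rho^{k-1}\eta_k,\qquad \eta_k=\frac{\sin(\alpha+(k-1)\theta)}{\sin(\alpha-\theta)}\ge1 .
\end{equation}
The inequality holds because $\alpha-\theta\le\alpha+(k-1)\theta\le\pi-(\alpha-\theta)$. In particular $m_\xi-\xi$ is nondecreasing.

(ii) Since $sx_*+x_*^p=1$ is real and $-\alpha<\arg x_*<0$, the point $x_*$ satisfies \eqref{eq:crit} for $\xi_0$. So $\rho_*m_0'(\rho_*)=1$, and \eqref{eq:mprime} gives $\rho_*^p\le1$. Along the valley, $\rho m_0'(\rho)=sx+x^p$ has a nonvanishing derivative, because the arguments of $s$ and $px^{p-1}$ differ by less than $\pi$. As it goes from $0$ to $\infty$, (ii) follows.

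(iii) Taking $\theta=0$ gives $\Phi\ge\sigma\rho$. Next we show that
\begin{equation}\label{eq:cost}
m_\xi(\rho)\ge m_0(\rho)-\sigma_1A .
\end{equation}
Interpolate with the coefficients $\gamma_k(t)=t^{p-k}\gamma_k$, $0\le t\le1$. Then $\partial_tm=\sum_{k<p}\gamma_k'(t)\rho^k\cos k\theta$, and $0\le\gamma_k'(t)\le A(k+1)\gamma_{k+1}(t)$ by \eqref{eq:class}. If $\cos k\theta<0$, then $-\cos k\theta\le\sigma_1/|s|$. In that case we also have $\pi/2<(k+1)\theta\le\pi-(\alpha-\theta)$, so that $\sin(k+1)\theta\ge\sin(\alpha-\theta)$. Therefore, by \eqref{eq:crit},
\[
-\partial_tm\le\frac{\sigma_1A}{|s|}\sum_{k=1}^{p-1}(k+1)\gamma_{k+1}(t)\rho^k\,\frac{\sin(k+1)\theta}{\sin(\alpha-\theta)}\le\sigma_1A .
\]
This proves \eqref{eq:cost}. As $m_\xi-\xi$ is nondecreasing, $\Phi\ge m_\xi(\tilde\rho)+\xi(\rho)-\xi(\tilde\rho)-\xi(Q)$. Since $\rho^k\ge\tilde\rho^k+Q^k$ for $k\ge2$, we obtain \eqref{eq:Phi1}.

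If $\gamma_1Q=0$, then \eqref{eq:Phi2} follows from \eqref{eq:Phi1}. Otherwise, fix $\tilde\rho$ and regard $\Phi$ as a function of $(Q,\gamma_1)$. Lowering $\gamma_1$ keeps $\xi$ in $\X_A$. With $q=Q/\rho$,
\[
\partial_{\gamma_1}\Phi=\rho(\cos\theta-q),\qquad \partial_Q\Phi=\sum_kk\gamma_k\rho^{k-1}(q\eta_k-q^{k-1}).
\]
At a point where $\gamma_1Q>0$, one of these derivatives is positive. Indeed, if $q\ge\cos\theta$ then $q\eta_1\ge\cos\theta\sin\alpha/\sin(\alpha-\theta)>1$, and the terms with $k\ge2$ are nonnegative. So the minimum of $\Phi$ on the rectangle $[0,Q]\times[0,\gamma_1]$ is attained on one of the axes, where \eqref{eq:Phi2} is already known.
\end{proof}

\subsection{The Gaussian estimate}

A \emph{Gaussian polynomial of type $\xi$} on $\R^n$ is a centered Gaussian polynomial $Y$ with $\E Y(\phi)Y(\phi')=N\xi(\langle\phi,\phi'\rangle/N)$. For such a polynomial, let
\[
G=\int_{\R^n}e^{-s|\phi|^2/2-iY(\phi)}[d\phi].
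\]

\begin{lemma}\label{lem:gauss}
For all $0\le n\le N$, $A\ge0$ and $\xi\in\X_A$,
\begin{equation}\label{eq:gauss}
\|G\|\le C^{N-n+1}e^{N(U+\sigma_2A)/2}.
\end{equation}
Moreover, if $d=N-n$ and $a\ge0$ are fixed and $\xi=\xi_0(a/N+\cdot)-\xi_0(a/N)$, then
\begin{equation}\label{eq:local}
G/F_0\longrightarrow x_*^{-d/2}\exp(-ax_*^{p-1}/2)\quad\text{in }L^2 .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $n\ge N/2\ge4$, since otherwise the bound $|G|\le\sigma^{-n/2}$ is enough. In polar coordinates,
\[
G=c_n\int_0^\infty x^{n/2}e^{-Nsx/2}Z(x)\frac{dx}x,\qquad Z(x)=\int_{\mathbb S^{n-1}}e^{-iY(\sqrt{Nx}\,\omega)}d\omega ,
\]
where $d\omega$ is the uniform probability measure and $c_n=(N/2)^{n/2}/\Gamma(n/2)\le\sqrt N e^{N/2}$. The function $Z$ is analytic for $|\arg x|<\pi$, and Gaussian integration gives
\begin{equation}\label{eq:Z}
\E Z(x)=e^{-N\xi(x)/2},\qquad \|Z(x)\|^2=|\E Z(x)|^2\;\E e^{N\xi(|x|\mathsf q)} .
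\end{equation}
Here $\mathsf q$ is the scalar product of two independent uniform unit vectors. The density of $|\mathsf q|$ is at most $\sqrt n(1-q^2)^{(n-3)/2}$.

We move the contour to the valley of $\xi$. This is legitimate: on the arc of radius $\rho$ joining the two contours, $\|x^{n/2}e^{-Nsx/2}Z(x)\|^2\le\rho^ne^{-N\sigma\rho}$ by Lemma \ref{lem:valley}(i). With $Q=\rho q$, Minkowski's inequality gives
\begin{equation}\label{eq:mink}
\|G\|\le c_n\int_{\text{valley}}\Big(\sqrt N\rho^3\int_0^1\tilde\rho^{\,n-3}e^{-N\Phi}dq\Big)^{1/2}\Big|\frac{dx}x\Big| .
\end{equation}
We have $|dx/x|\le d\rho/\rho+|d\theta|$, and $\theta$ has total variation at most $\alpha$. Now use $N\Phi\ge(n-3)\Phi+3\sigma\rho$. By \eqref{eq:Phi2} and Lemma \ref{lem:valley}(ii), we have $\log\tilde\rho-\Phi\le U-1+\sigma_1A$. Hence
\[
\|G\|\le N\,C^{N-n+1}e^{N(U+\sigma_1A)/2}.
\]
This implies \eqref{eq:gauss} if $N-n\ge\sqrt N$ or if $NA^2\ge\min(1,\sigma)$.

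In the remaining case $N\gamma_1Q\le NA^{p-1}\rho\le\sigma\rho$. Using \eqref{eq:Phi1} instead of \eqref{eq:Phi2}, we get
\[
\tilde\rho^{\,n-3}e^{-N\Phi}\le e^{-2\sigma\rho}\,e^{(n-3)(U-1+\sigma_1A-\Psi)},\qquad
\Psi=\big[U-1-\log\tilde\rho+m_0(\tilde\rho)\big]+\frac{\rho^p-\tilde\rho^p-Q^p}p .
\]
The bracket is at least $c\min\{1,(\tilde\rho-\rho_*)^2\}$. For fixed $\tilde\rho$, the last term is increasing in $Q$ and is equivalent to $\tilde\rho^{\,p-2}Q^2/2$ at $Q=0$. So $\Psi\ge c\min\{1,(\rho-\rho_*)^2+q^2\}$. Also $|dx/x|\le C\,d\rho$ near $\rho_*$, uniformly in $\xi\in\X_1$. Each of the two integrals in \eqref{eq:mink} therefore gains a factor $N^{-1/2}$, and \eqref{eq:gauss} follows.

For \eqref{eq:local}, the same bounds show that the part of the valley where $|\rho-\rho_*|>t/\sqrt N$ contributes at most $Ce^{-ct^2}e^{NU/2}$ to $\|G\|$, for fixed $t$ and large $N$. On the rest of the valley $\rho^p\le1+o(1)$, so that $N\xi(\rho\mathsf q)\le\frac25N\mathsf q^2+C$. As $p\ge3$, we also have $N\xi(\rho\mathsf q)\to0$ when $\sqrt N\mathsf q$ stays bounded. By dominated convergence, $\E e^{N\xi(\rho\mathsf q)}\to1$. By \eqref{eq:Z} we may thus replace $Z(x)$ by its mean $\exp(-Nx^p/2p-ax^{p-1}/2+o(1))$. What remains is a deterministic saddle point integral. Since $c_n\sim\sqrt{N/4\pi}\,e^{N/2}$, and the second derivative of $f$ with respect to $\log x$ at $x_*$ is $-(1+(p-1)x_*^p)$, we obtain \eqref{eq:local}.
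\end{proof}

\subsection{Inserting a function of few coordinates}

Let $S\subset[N]$, $\Lambda=[N]\setminus S$, $h\in\R^\Lambda$ and $K\ge1$. Let $Y$ be a Gaussian polynomial of type $\xi\in\X_A$ on $\R^\Lambda$. For a bounded function $r(\phi,\phi')$, put
\[
\langle r\rangle=\iint_{([-K,K]^\Lambda)^2}r(\phi,\phi')\,e^{-s|\phi|^2/2-\bar s|\phi'|^2/2-i\langle h,\phi-\phi'\rangle}\,\E e^{-i(Y(\phi)-Y(\phi'))}[d\phi][d\phi'] .
\]
Let $\mathbf E$ be the expectation under which all the $\phi_j,\phi_j'$ are independent, with density proportional to $e^{-(\sigma-\sigma_2)t^2/2}$ on $[-K,K]$. We denote by $\tau_K$ any quantity of the form $Ce^{-cK^2}$. The constants below do not depend on $S,h,K,A$.

\begin{lemma}\label{lem:junta}
If $r$ depends only on the coordinates $(\phi_j,\phi_j')_{j\in B}$, then
\[
|\langle r\rangle|\le C^{|S|+|B|+1}(1+\tau_K)^{2N}e^{N(U+\sigma_2A)}\,\mathbf E|r| .
\]
\end{lemma}

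\begin{proof}
For $y\in\R^B$, let
\[
\Gamma_B(y)=\int_{[-K,K]^{\Lambda\setminus B}}e^{-s|\phi|^2/2-i\langle h,\phi\rangle-iY(y+\phi)}[d\phi].
\]
Then
\begin{equation}\label{eq:rGamma}
\langle r\rangle=\iint_{([-K,K]^B)^2}r(y,y')\,e^{-s|y|^2/2-\bar s|y'|^2/2-i\langle h,y-y'\rangle}\,\E\big[\Gamma_B(y)\overline{\Gamma_B(y')}\big][dy][dy'] .
\end{equation}
By the Cauchy--Schwarz inequality, it suffices to prove
\begin{equation}\label{eq:Gamma}
\|\Gamma_B(y)\|\le C^{|S|+|B|+1}(1+\tau_K)^Ne^{(NU+\sigma_2NA+\sigma_2|y|^2)/2}.
\end{equation}
Expand the indicator of the cube as $\sum_{D\subset\Lambda\setminus B}(-1)^{|D|}\prod_{j\in D}\mathbf 1_{|\phi_j|>K}$. For a given $D$, let $V$ be the space of vectors supported in $\Lambda\setminus(B\cup D)$ and orthogonal to $h$. Write $y+\phi=u+\phi''$, with $\phi''\in V$ and $u\perp V$. The indicators and the phase $\langle h,\phi\rangle$ depend only on $u$.

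On $V$, the polynomial $Y(u+\cdot)-Y(u)$ is Gaussian of type $\xi(a+\cdot)-\xi(a)$, with $a=|u|^2/N$. By \eqref{eq:shift} and \eqref{eq:gauss}, the integral over $\phi''$ has $L^2$ norm at most
\[
C^{|S|+|B|+|D|+2}e^{(NU+\sigma_2NA+\sigma_2|u|^2)/2}.
\]
We integrate this bound over $u-y$ against $e^{-\sigma|u-y|^2/2}$. Each coordinate in $D$ gives a factor $\tau_K$, and the possible extra direction gives a constant. Summing over $D$ proves \eqref{eq:Gamma}.
\end{proof}

\section{Convergence of the resolvent trace}\label{sec:res}

\subsection{Comparison with a Gaussian polynomial}

Assume \eqref{eq:var} and $(\mathrm{UI}_2)$. Let $K$ be either a constant or $\log N$. We split $F$ according to the set $S$ of coordinates that exceed $K$ in modulus. With $\Lambda=[N]\setminus S$,
\begin{equation}\label{eq:split}
F=\sum_{S\subset[N]}\int_{(\R\setminus[-K,K])^S}e^{-s|w|^2/2}G_S(w)[dw],\qquad
G_S(w)=\int_{[-K,K]^\Lambda}e^{-s|\phi|^2/2-iH(w+\phi)}[d\phi].
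\end{equation}
For a large enough constant $R$, the region $|w|^2>RN$ contributes at most $e^{N(U/2-1)}$ to $|F|$, by the trivial bound on the integrand. So we fix $S$ and $w$ with $A:=|w|^2/N\le R$.

Write each multiset as $I=J\cup I'$, with $J$ in $S$ and $I'$ in $\Lambda$, and let $k=|I'|$. Then
\[
H(w+\phi)=H(w)+\langle h,\phi\rangle+\sum_{I:\,k\ge2}t_I(\phi)\T_I,\qquad t_I(\phi)=\frac{(p-1)!}{I!}\,\frac{w_J\phi_{I'}}{N^{(p-1)/2}} .
\]
The vector $h$ collects the entries with $k=1$, and is independent of the last sum. From now on in this subsection, sums over $I$ are restricted to $k\ge2$. Put $\Delta_I=t_I(\phi)-t_I(\phi')$. Taking suprema over the cube, we have for each $k\ge2$
\begin{equation}\label{eq:t}
\sup|\Delta_I|\le\frac{CK^p}{\sqrt N},\qquad
\sum_{|I'|=k}\sup\Delta_I^2\le CK^{2p}NA^{p-k},\qquad
\sum_{|I'|=k,\ I'!>1}\sup\Delta_I^2\le CK^{2p}A^{p-k}.
\end{equation}

Let the $Y_I$ be independent centered Gaussian variables of variance $(J!)^\kappa I'!/(p-1)!$. This equals $\E\T_I^2$ unless $I'$ has a repeated index. By the multinomial formula, $Y=\sum_It_IY_I$ is a Gaussian polynomial of type $\xi$, where $\gamma_1=0$ and
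\[
\gamma_k=\frac1p\binom pkb_{p-k}\quad(k\ge2),\qquad b_j=N^{-j}\sum_{J\in S^j}(J!)^{\kappa-1}w_J^2 .
\]
Since $\kappa\le1$, we have $b_{j+1}\le Ab_j$, and therefore $\xi\in\X_A$. For large $N$ the $\Delta_I$ are small, and we can define
\[
\ell_I(\phi,\phi')=\log\E e^{-i\Delta_I\T_I}+\tfrac12\Delta_I^2\Var Y_I .
\]
By independence,
\begin{equation}\label{eq:mayer}
\E\big[\,|G_S(w)|^2\,\big|\,h\big]=\big\langle e^{\sum_I\ell_I}\big\rangle=\sum_{m\ge0}\frac1{m!}\sum_{I_1,\dots,I_m}\langle\ell_{I_1}\cdots\ell_{I_m}\rangle .
\end{equation}
Each product involves at most $pm$ coordinates. Lemma \ref{lem:junta} therefore gives
\begin{equation}\label{eq:main}
\E|G_S(w)|^2\le C^{|S|+1}(1+\tau_K)^{2N}e^{NU+\sigma_2|w|^2}\;\mathbf E\exp\Big(C\sum_I|\ell_I|\Big).
\end{equation}

\begin{lemma}[Upper bound]\label{lem:upper}
Under \eqref{eq:var} and $(\mathrm{UI}_2)$, we have $\limsup_N\frac1N\log\E|\Xi_N(z)|^2\le2\Re L(z)$ for every $z\in\C\setminus\R$.
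\end{lemma}

\begin{proof}
Take $K$ constant. By $(\mathrm{UI}_2)$, $\log\E e^{-it\T_I}=-\frac12t^2\E\T_I^2+o(t^2)$ as $t\to0$, uniformly in $I$ and $N$. Then \eqref{eq:t} gives $\sum_I\sup|\ell_I|=o(N)$, uniformly in $S$ and $w$. Insert \eqref{eq:main} in \eqref{eq:split} and use Minkowski's inequality. As $\sigma_2<\sigma$, the integral over $w$ gives a factor $\tau_K^{|S|}$. Hence
\[
\|F\|\le e^{NU/2+o(N)}(1+\tau_K)^{2N}.
\]
Let $N\to\infty$, then $K\to\infty$, and use \eqref{eq:F} and \eqref{eq:L}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

We first need a bound that is uniform near $z=\infty$.

\begin{lemma}\label{lem:large}
There is $C=C(p)$ such that $|\Xi_N(z)|\le2^{N/2}$ and $\E|\Xi_N(z)|^2\le e^{CN/|z|^2}$ for all $N$ and $z\in\C\setminus\R$.
\end{lemma}

\begin{proof}
Rescaling \eqref{eq:F} gives $\Xi_N(z)=\int e^{-iH(\phi)/|z|}d\mu^{\otimes N}$, where $\mu(dt)=e^{i\alpha/2}\exp(-e^{i\alpha}t^2/2)[dt]$. This complex measure has total mass $1$. Its modulus is $(\cos\alpha)^{-1/2}\le\sqrt2$ times the Gaussian law of variance $1/\cos\alpha\le2$. The first bound follows.

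Take $S=\emptyset$ in the definition of $\Delta_I$, and let $a_I=\E e^{-i\Delta_I\T_I/|z|}-1$. Then $\E|\Xi_N|^2$ is the integral of $\prod_I(1+a_I)$ against $(\mu\otimes\bar\mu)^{\otimes N}$. We have $|1+a_I|\le1$ and
\[
\sum_I|a_I|\le\frac{\E(H(\phi)-H(\phi'))^2}{2|z|^2}\le\frac{|\phi|^{2p}+|\phi'|^{2p}}{pN^{p-1}|z|^2}=:\Sigma .
\]
Order the multisets and expand:
\[
\prod_I(1+a_I)=\sum_{m<N}\ \sum_{I_1<\dots<I_m}a_{I_1}\cdots a_{I_m}+\sum_{I_1<\dots<I_N}a_{I_1}\cdots a_{I_N}\prod_{I>I_N}(1+a_I).
\]
In a term of order $m<N$, the coordinates that do not appear integrate to $1$. We bound the others in modulus, at a cost of at most $2^{pm}$. In the last sum we bound all coordinates in modulus, at a cost of $2^N\le2^{pN}$. So
\[
\E|\Xi_N|^2\le\sum_{m=0}^N\frac{2^{pm}}{m!}\,\widetilde\E\,\Sigma^m ,
\]
where $\widetilde\E$ refers to independent Gaussian coordinates of variance $1/\cos\alpha$. Since $\widetilde\E|\phi|^{2j}\le(2N+4j)^j$, we have $\widetilde\E\,\Sigma^m\le(CN/|z|^2)^m$ for $m\le N$. This proves the lemma.
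\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Fix $\beta\in(1,3/2)$. The variable $\zeta=(i/z)^\beta$ maps the sector $|\arg(z/i)|<\pi/2\beta$ onto the half-plane $\Re\zeta>0$, and sends $z=\infty$ to $\zeta=0$. These sectors exhaust the upper half-plane as $\beta\downarrow1$. Consider the subharmonic function
\[
v_N(\zeta)=\frac1N\log|\Xi_N(z)|-\Re L(z).
\]
We have $g=1+O(|z|^{-2})$ at infinity. For bounded $z$, the equation $g^p=z^2(g-1)$ gives $c|z|^{2/p}\le|g|\le C$. Hence
\begin{equation}\label{eq:Lbound}
|\Re L|\le C\min\{|\zeta|^{2/\beta},\,1+\log^+|\zeta|\}.
\end{equation}
By Lemma \ref{lem:large}, $v_N\le C(1+\log^+|\zeta|)$. By the Phragm\'en--Lindel\"of principle, $v_N\le P_N$, where $P_N$ is the Poisson integral of the boundary values $v_N^+(it)$, $t\in\R$.

\emph{Step 1: $P_N$ is small.} At the point $z$ corresponding to $\zeta=it$, put
\[
\varepsilon_N(t)=\frac1{2N}\log^+\big(e^{-2N\Re L}\,\E|\Xi_N|^2\big).
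\]
Since $\log^+x\le\frac12\log(1+x^2)$, Jensen's inequality gives $\E v_N^+(it)\le1/N+\varepsilon_N(t)$. By Lemma \ref{lem:upper}, $\varepsilon_N(t)\to0$ for $t\ne0$. By Lemma \ref{lem:large} and \eqref{eq:Lbound}, $\varepsilon_N(t)\le C\min\{|t|^{2/\beta},1+\log^+|t|\}$. As $2/\beta>1$, dominated convergence gives $\delta_N:=\int\varepsilon_N(t)t^{-2}dt\to0$. Therefore, for real $y>0$ and for a compact subset $\cC$ of the half-plane,
\begin{equation}\label{eq:P}
\E P_N(y)\le\frac1N+y\,\delta_N,\qquad \E\int_\cC P_N\le C\Big(\frac1N+\delta_N\Big).
\end{equation}

\emph{Step 2: a Hopf inequality.} If $D\ge0$ is superharmonic on the half-plane, then for small $y>0$
\begin{equation}\label{eq:hopf}
\int_\cC D\le C\,\frac{D(y)}y ,
\end{equation}
with $C$ depending only on $\cC$. To see this, pass to the unit disk by $\omega=(\zeta-y)/(\zeta+y)$. The set $\cC$ is sent into an annulus $\{0<1-|\omega|^2<C_1y\}$ of area $\pi C_1y$, and the Jacobian is at least $cy^2$ on $\cC$. The mean of $D$ over this annulus is at most its value $D(y)$ at the center. This gives \eqref{eq:hopf}.

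\emph{Step 3: a point where $v_N$ is not too negative.} Let $y_N=N^{-2\beta/3}$, which corresponds to $z_N=iN^{2/3}$. We have $Ny_N\to\infty$ and
\[
\E|\Xi_N(z_N)-1|\le N^{-2/3}\int\E|H(\phi)|\,e^{-|\phi|^2/2}[d\phi]\le CN^{-1/6}.
\]
So $v_N(y_N)\ge-C/N$ with probability tending to one. For $D_N=P_N-v_N$, this and \eqref{eq:P} give $D_N(y_N)/y_N\to0$ in probability. By \eqref{eq:P} and \eqref{eq:hopf}, $\int_\cC|v_N|\le\int_\cC(P_N+D_N)\to0$ in probability. This is the first assertion.

\emph{Step 4: derivatives.} Return to the variable $z$. For $v$ subharmonic, $1\le q<2$, and a compact neighborhood $\cC'$ of $\cC$,
\[
\Delta v(\cC)+\|\nabla v\|_{L^q(\cC)}\le C\|v\|_{L^1(\cC')}.
\]
Indeed, let $\chi$ be a smooth cutoff supported in $\cC'$ and equal to $1$ near $\cC$. The positive measure $\chi\Delta v$ has mass $\int v\Delta\chi$. Near $\cC$, the function $v$ is the logarithmic potential of this measure plus a harmonic function controlled by $\|v\|_{L^1(\cC')}$. Finally, $1/|z|$ is locally in $L^q$.

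Now $\cR_N-\cR_\infty=-2p\,\partial_zv_N$ by \eqref{eq:L}, and $\frac N{2\pi}\Delta v_N$ is the counting measure of the zeros of $\Xi_N$. The two other assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

We now take $K=\log N$, so that $N\tau_K\to0$, and we write $r=r_p$. By $(\mathrm{UI}_r)$, as $t\to0$ and uniformly in $I$ and $N$,
\begin{equation}\label{eq:taylor}
\log\E e^{-it\T_I}+\tfrac12t^2\E\T_I^2=\mathbf 1_{p=3}\,\tfrac i6t^3\E\T_I^3+o(|t|^r).
\end{equation}
In particular, $|\ell_I|\le C|\Delta_I|^r+C\Delta_I^2\mathbf 1_{I'!>1}$.

\paragraph{Large coordinates.}
By \eqref{eq:t}, the multisets that meet $S$ contribute to $\sum_I|\ell_I|$ at most
\[
C\big((K^pN^{-1/2})^{r-2}+N^{-1}\big)K^{2p}|w|^2=o(|w|^2).
\]
Since $r(p-1)/2=p$, the multisets contained in $\Lambda$ contribute at most $C\Theta^p$, where
\[
\Theta=\frac1N\sum_{j\in\Lambda}\big(1+\phi_j^4+\phi_j'^4\big)\le3K^4 .
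\]
Under $\mathbf E$, the variable $\Theta$ has a bounded mean. By Hoeffding's inequality, it exceeds its mean by $1$ with probability at most $e^{-cN/K^8}$. Hence
\begin{equation}\label{eq:expm}
\mathbf Ee^{C\Theta^p}=O(1)\quad\text{for every constant }C.
\end{equation}
So \eqref{eq:main} gives $\|G_S(w)\|\le C^{|S|+1}e^{NU/2+(\sigma_2+o(1))|w|^2/2}$. In \eqref{eq:split}, the nonempty sets $S$ then contribute at most $Ce^{NU/2}((1+\tau_K)^N-1)$ in $L^2$. Since $|F_0|\asymp e^{NU/2}$, we conclude that
\begin{equation}\label{eq:reduce}
\|F\|\le C|F_0|,\qquad \|F-G_\emptyset\|=o(|F_0|).
\end{equation}

\paragraph{The main term.}
Let $S=\emptyset$, so that $h=0$ and $\xi=\xi_0$. By Lemma \ref{lem:junta} and \eqref{eq:expm}, the term of order $m$ in \eqref{eq:mayer} is at most $C2^{-m}|F_0|^2$. We may therefore take the limit for each fixed $m$.

We have $|\ell_I|\le e_I\prod_{j\in I}(1+|\phi_j|+|\phi_j'|)^3$, where $e_I=CN^{-p}$ if $I!=1$ and $e_I=CN^{1-p}$ otherwise. These weights satisfy $\sum_Ie_I=O(1)$ and $\sum_{I\ni j}e_I=O(1/N)$. By Lemma \ref{lem:junta}, the tuples $(I_1,\dots,I_m)$ in which two multisets share an index contribute $O(|F_0|^2/N)$.

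For the other tuples we use \eqref{eq:rGamma}, with $B$ the set of indices that occur. In the proof of \eqref{eq:Gamma}, the terms with $D\ne\emptyset$ are negligible because $N\tau_K\to0$. The term $D=\emptyset$ equals $e^{-iY(y)}G$, with $G$ as in \eqref{eq:local} for $d=|B|$ and $a=|y|^2$. Moreover $Y(y)\to0$ in probability. Since $s+x_*^{p-1}=1/x_*$, we get for each $y$
\[
e^{-s|y|^2/2}\,\Gamma_B(y)/F_0\longrightarrow x_*^{-|B|/2}e^{-|y|^2/2x_*}\quad\text{in }L^2 .
\]
By \eqref{eq:Gamma}, the norm of the left side is at most $Ce^{-(\sigma-\sigma_2)|y|^2/2}$. By symmetry, its law depends on $B$ only through $|B|$.

Let $\nu(dt)=x_*^{-1/2}e^{-t^2/2x_*}[dt]$. This is an even complex measure of mass $1$, with second moment $x_*$ and fourth moment $3x_*^2$. Let $\nu[\ell_I]$ be the integral of $\ell_I$ over $[-K,K]$ in each of its variables, against $\nu$ for the $\phi_j$ and $\bar\nu$ for the $\phi_j'$. By dominated convergence, uniformly over pairwise disjoint $I_1,\dots,I_m$,
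\[
|F_0|^{-2}\langle\ell_{I_1}\cdots\ell_{I_m}\rangle=\nu[\ell_{I_1}]\cdots\nu[\ell_{I_m}]+o(e_{I_1}\cdots e_{I_m}).
\]
Hence $|F_0|^{-2}\langle(\sum_I\ell_I)^m\rangle=(\sum_I\nu[\ell_I])^m+o(1)$.

It remains to compute $\sum_I\nu[\ell_I]$. The remainder in \eqref{eq:taylor} contributes $o(1)$. When $p=3$, the cubic term is odd in $(\phi,\phi')$, so it contributes $0$. What is left is the integral of
\[
\frac12\sum_I\Delta_I^2\big(\Var Y_I-\E\T_I^2\big)=\frac1{2pN^{p-1}}\sum_{i\in[N]^p}\big(1-(i!)^{\kappa-1}\big)(\phi_i-\phi_i')^2 .
\]
Only the $(1+o(1))\binom p2N^{p-1}$ tuples with exactly one pair of equal indices matter. For each of them, $\phi_i^2$ integrates to $3x_*^p+o(1)$. The cross term $\phi_i\phi_i'$ integrates to $0$, because $p\ge3$ and so some index is not repeated. Since $x_*^p=1-g$, we find $\sum_I\nu[\ell_I]\to\lambda+\bar\lambda$. Together with \eqref{eq:reduce}, this gives
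\[
\E|F|^2/|F_0|^2\longrightarrow|e^\lambda|^2 .
\]

The mean is computed in the same way, with one copy of $\phi$. We have
\[
\E G_\emptyset=\int_{[-K,K]^N}e^{-s|\phi|^2/2}\,\E e^{-iY(\phi)}\,e^{\sum_I\ell_I(\phi,0)}[d\phi],
\]
and $\E\Gamma_B(y)$ replaces $\E[\Gamma_B(y)\overline{\Gamma_B(y')}]$ in \eqref{eq:rGamma}. This yields $\E F/F_0\to e^\lambda$.

Thus $F/(F_0e^\lambda)\to1$ in $L^2$ for every $s$ in the sector, and the norms are locally bounded by \eqref{eq:reduce}. These functions are analytic in $s$. The mean value property and dominated convergence show that $\E\sup_\cC|F/(F_0e^\lambda)-1|\to0$ for every compact $\cC$. By \eqref{eq:F} and \eqref{eq:L}, this is the first assertion of Theorem \ref{thm:2}. The others follow by taking the logarithmic derivative. \qed

\subsection{Proof of Proposition \ref{prop:inf}}

Let $\chi$ be the characteristic function of an entry. As the variance is infinite, $-t^{-2}\log|\chi(t)|\to\infty$ when $t\to0$. With $\Delta_I$ defined for $S=\emptyset$,
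\[
\E|F|^2\le\iint\prod_I|\chi(\Delta_I)|\;e^{-\sigma(|\phi|^2+|\phi'|^2)/2}[d\phi][d\phi'] .
\]
Fix $b>0$. Let $\Lambda=\{j:|\phi_j|,|\phi_j'|\le K\}$, and let $u,u'$ be the restrictions of $\phi,\phi'$ to $\Lambda$. For a large constant $K$, the region $|\Lambda|<N/2$ has measure at most $e^{-bN}$. For small $\varepsilon$, so does the region where $|\Lambda|\ge N/2$ and $\operatorname{dist}(u,\R u')^2\le\varepsilon N$. Indeed, there are at most $2^N$ choices for $\Lambda$, and the component of $u$ orthogonal to $u'$ lies in a ball of radius $\sqrt{\varepsilon N}$ in dimension at least $N/2-1$.

Outside these two regions, the $\Delta_I$ with $I$ in $\Lambda$ tend to $0$ uniformly, and
\[
\sum_{I\text{ in }\Lambda}\Delta_I^2\ge cN^{1-p}\big|u^{\otimes p}-u'^{\otimes p}\big|^2\ge cN^{1-p}\operatorname{dist}(u,\R u')^{2p}\ge c\,\varepsilon^pN .
\]
So the product is smaller there than any exponential in $N$. As $b$ is arbitrary, the proposition follows. \qed

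\section{Convergence of the moments}\label{sec:mom}

\subsection{Bounded entries}

We keep the setting of Theorem \ref{thm:3}. Let $b=b_N\ge1$. Let $\widehat\W$ have i.i.d.\ entries distributed as $\hat w$, which is $w=N^{-(p-1)/2}X$ conditioned on $|w|\le b$. Put $D=N^{p-1}\E\hat w^n$.

\begin{lemma}\label{lem:mom}
There is a constant $a_n\ge1$ such that, for $1\le k\le n$,
\[
\E\frac{I_k(\widehat\W)}N=M_k+a_nD\,\mathbf 1_{k=n}+o(1+D),\qquad
\Var\frac{I_k(\widehat\W)}N\le C\,\frac{Db^n+(1+D)^2}N .
\]
\end{lemma}

\begin{proof}
Let $d_1=N^{p-1}|\E\hat w|$, and $d_m=N^{p-1}\E|\hat w|^m$ for $m\ge2$. As $X$ is centered with finite variance, $N^{p-1}\E w^2\mathbf 1_{|w|>\varepsilon}\to0$ for every $\varepsilon>0$. So $d_1\to0$ and $d_2\to1/(p-1)!$. Splitting at $|\hat w|=\varepsilon$ and using H\"older's inequality, we get
\[
d_m=o\big((1+D)^{(m-2)/(n-2)}\big)\quad\text{for }2<m<n .
\]
We also have $d_m\le Cb^m$ for all $m$, and $d_m\le Db^{m-n}$ for $m\ge n$.

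We use the expansion of \cite[Section 3]{Bon}. Grouping the terms of $I_k$ according to which indices coincide gives a finite sum over connected $p$-uniform hypergraphs. In each of them, the distinct hyperedges $e$ carry multiplicities $m_e$ with $\sum m_e=k$. A hypergraph with $V$ vertices and $E$ distinct hyperedges contributes $N(N-1)\cdots(N-V+1)\prod_e\E\hat w^{m_e}$ to $\E I_k$. One has $V\le1+(p-1)E$, with equality exactly for hypertrees. For even $k$, the number of terms that are hypertrees with all $m_e=2$ is $(p-1)!^{k/2}M_k$; this is the count in the proof of \cite[Theorem 1]{Bon}.

The contribution of a hypergraph to $\E I_k/N$ is therefore at most $\prod_ed_{m_e}$, with an extra factor $1/N$ if it is not a hypertree. Since $\sum_e(m_e-2)_+\le n-2$, this is $o(1+D)$ except for hypertrees with all $m_e\in\{2,n\}$. Those with all $m_e=2$ give $M_k+o(1)$. The others occur only for $k=n$. They consist of one hyperedge of multiplicity $n$ on $p$ distinct vertices, and each gives $(1+o(1))D$. Their number $a_n$ is positive, because there is a connected $p$-regular graph on $n$ vertices with a proper edge coloring in $p$ colors. For instance, take a cycle whose edges are alternately simple and of multiplicity $p-1$.

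In the variance, only pairs of terms that share an entry contribute. Their union is a connected hypergraph with $\sum m_e=2k\le2n$. Hence $\Var(I_k/N)\le CN^{-1}\max\prod_ed_{m_e}$, the maximum being over such families $(m_e)$. If some $m_e\ge n$, the product is at most $CDb^n$. Otherwise $\sum_e(m_e-2)_+\le2n-4$, and the product is at most $C(1+D)^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}

Write $r=r_{p,n}$, so that $2<r<n$ and $p/r=(p-1)/2+1/n$. Conditionally on the event $\Omega_b$ that all its entries are at most $b$ in modulus, $\W_N$ has the law of $\widehat\W$. Clearly (b) implies (a).

\emph{(c) implies (b).} Take $b=N^{1/n}$ and $x=N^{p/r}$. Then $\PP(\Omega_b^c)\le N^p\PP(|X|>x)\to0$. Integrating the tail gives $\E X^n\mathbf 1_{|X|\le x}=o(x^{n-r})$, which means that $D\to0$. Lemma \ref{lem:mom} and Chebyshev's inequality give (b).

\emph{(a) implies (c).} Suppose that (c) fails, and let $\pi(x)=\PP(|X|\ge x)$. There are $\varepsilon>0$ and arbitrarily large $x$ with $\pi(x)\ge\varepsilon x^{-r}$. If $\pi(2x)>\pi(x)/2$, then $2x$ has the same property. This doubling cannot go on forever, since $x\pi(x)\to0$. So we may also assume that $\pi(2x)\le\pi(x)/2$.

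Along these values of $x$, take $N=\lfloor\pi(x)^{-1/p}\rfloor$ and $b=2xN^{-(p-1)/2}$. From $N^p\le x^r/\varepsilon$ we get $b\ge cN^{1/n}$. Moreover,
\[
\PP(\Omega_b)\ge(1-\pi(x))^{N^p}\ge c,\qquad
D\ge N^{p-1}\Big(\frac b2\Big)^n\frac{\pi(x)}2\ge c\,\frac{b^n}N\ge c' .
\]
By Lemma \ref{lem:mom}, for large $N$ the variable $I_n(\widehat\W)/N-M_n$ has mean at least $D/2$ and second moment at most $CD^2$. By the Paley--Zygmund inequality, it exceeds $D/4\ge c'/4$ with probability bounded below. As $\PP(\Omega_b)\ge c$, the same holds for $I_n(\W_N)/N-M_n$. So (a) fails. \qed

\begin{thebibliography}{9}
\bibitem{Gur} R. Gurau, \emph{On the generalization of the Wigner semicircle law to real symmetric tensors}, arXiv:2004.02660 (2020).
\bibitem{Bon} R. Bonnin, \emph{Universality of the Wigner-Gurau limit for random tensors}, Electron. J. Probab. 31 (2026); arXiv:2404.14144.
\bibitem{BB} R. Bonnin and C. Bordenave, \emph{Freeness for tensors}, arXiv:2407.18881 (2024).
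\bibitem{BI} R. Bonnin and A. Imbert, \emph{Spectral aspects of random heavy-tailed tensors}, arXiv:2607.24695 (2026).
\bibitem{JKM} M. Jerdee, D. Kunisky and C. Moore, \emph{Gurau's spectral density is not a probability measure for individual real symmetric tensors}, arXiv:2603.05879 (2026).
\bibitem{BHLLR} F. Bencs, B. Huang, D. Z. Lee, K. Liu and G. Regts, \emph{On zeros and algorithms for disordered systems: mean-field spin glasses}, arXiv:2507.15616 (2025).
\bibitem{SS} M. Sawhney and M. Sellke, \emph{Free energy universality of spherical spin glasses}, arXiv:2408.13701 (2024).
\end{thebibliography}

\end{document}
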